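\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\heading}[1]{\vspace{1ex}\par\noindent{\bf\boldmath #1}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\eps}{\varepsilon}

\title{Multilevel polynomial partitions from ordinary ones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The polynomial partition of Guth and Katz gives no control over the
points on the zero set of the partitioning polynomial. Matou\v{s}ek and
Pat\'akov\'a [arXiv:1406.3058] resolved this by a multilevel partition,
which they built and analyzed with tools of complex algebraic geometry.

We give a short proof of their theorem, including the crossing bounds for
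varieties of every dimension and the algorithmic version. We project the
whole point set along a chain $\R^d\to\R^{d-1}\to\cdots\to\R^1$, take an
ordinary Guth--Katz partition in each of these spaces, and overlay the
results. The analysis rests on the finiteness of certain fibers of the
projections. It needs no complex varieties, irreducible components, degrees
of varieties, or Gr\"obner bases.
\end{abstract}

\section{Introduction}

\heading{Polynomial partitions. }
Let $P$ be a set of $n$ points in $\R^d$, and let $r>1$. Write $Z(f)$ for
the real zero set of a polynomial $f$. We call $f\ne0$ a
\emph{$\frac1r$-partitioning polynomial} for $P$ if each connected
component of $\R^d\setminus Z(f)$ has at most $n/r$ points of $P$.
Guth and Katz \cite{GK} showed that degree $O(r^{1/d})$ always suffices.
(The dimension $d$ is fixed, and all implicit constants may depend on it.)

A set $X$ \emph{crosses} a set $S$ if $S\cap X$ and $S\setminus X$ are both
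nonempty. The Guth--Katz partition is useful because a hypersurface of
bounded degree crosses only $O(r^{1-1/d})$ of the components. Its weakness
is that many points of $P$, even all of them, may lie in $Z(f)$ and remain
unpartitioned.

\heading{Multilevel polynomial partitions. }
The following theorem takes care of these points. Our purpose is to give
it a simpler proof.

\begin{theorem}[Matou\v{s}ek and Pat\'akov\'a \cite{MP}]\label{t:main}
Let $d\ge2$ and $K:=d^{2d-2}$. For every $n$-point set $P\subset\R^d$ and
every $r>1$ one can find numbers $r_1,\ldots,r_d\in[r,r^K]$, positive
integers $t_1,\ldots,t_d=O(r^{dK})$, a decomposition
\[
P=P^*\cup\bigcup_{i=1}^d\bigcup_{j=1}^{t_i}P_{ij}
\]
into disjoint sets with $|P^*|\le r^K$ and $|P_{ij}|\le n/r_i$, and
connected sets $S_{ij}$ with $P_{ij}\subseteq S_{ij}\subseteq\R^d$, so that
the following is true for each $i$ and each $D_0\ge1$.
\begin{enumerate}
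\item[\rm(i)] The zero set of a polynomial of degree at most $D_0$ crosses
$O\bigl(r_i^{1-1/d}\bigr)$ of the sets $S_{i1},\ldots,S_{it_i}$.
\item[\rm(ii)] A real variety of dimension at most $k\le d-2$, defined by
polynomials of degree at most $D_0$, crosses
$O\bigl(r_i^{1-1/(k+1)}\bigr)$ of these sets.
\end{enumerate}
The constants in {\rm(i)} and {\rm(ii)} depend only on $d$ and $D_0$.
\end{theorem}

We call $S_{i1},\ldots,S_{it_i}$ the \emph{cells of level $i$}. In
\cite{MP} the constant $K$ is unspecified, and a polynomial bound on $t_i$
is stated only with the algorithmic version. We include such a bound
because, without it, one-point cells would do.

\heading{Related work. }
Partitions with two polynomials are due to Zahl \cite{Zahl} and to Kaplan et
al.\ \cite{KMSS}. Partitioning on a variety was studied further by Basu and
Sombra \cite{BS}, Fox et al.\ \cite{FPSSZ}, and Walsh \cite{Walsh}. From
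Walsh's theory, Tidor and Yu \cite{TY} derived a multilevel scheme with an
optimal number of cells; it uses more algebraic geometry than \cite{MP}.

The closest proof to ours is the original one, and we keep its outline:
nested varieties, rapidly growing parameters $r_i$, Guth--Katz polynomials
pulled back along linear maps, and a count of crossings, in two cases, by
the theorem of Barone and Basu. Two other devices are also borrowed. Projecting
along a direction in which $Z(f)$ contains no line is the basic step of
Noether normalization, and Agarwal, Matou\v{s}ek, and Sharir \cite{AMS}
applied it to partitioning polynomials. Replacing a zero set by a nearby
generic level set is standard in real algebraic geometry. Tidor and Yu
\cite[Section~2]{TY} count crossings in this way, choosing the level with
the help of irreducible components.

Our contribution is the observation that every level can use a partitioning
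polynomial for the \emph{whole} set $P$, taken along a \emph{single} chain
of projections. The construction then never examines the varieties it
creates. Each of them projects with finite fibers to a space of the
appropriate dimension, and this one property shows both that only finitely
many points of $\R^d$ are left over and that a generic level set has smaller
dimension. Section~\ref{s:remark} lists the machinery that this replaces.

\heading{Range searching with semialgebraic sets. }
Let $\Gamma_{d,D_0,s}$ consist of the subsets of $\R^d$ given by Boolean
combinations of at most $s$ inequalities $h\ge0$ with $\deg h\le D_0$.
Our proof also yields the algorithmic form of the theorem. As in
\cite{MP}, the algorithm is randomized and runs on a real RAM.

\begin{theorem}[{\cite[Theorem~1.3]{MP}}]\label{t:algo}
There is a constant $C=C(d)$ such that the sets $P^*$, $P_{ij}$, $S_{ij}$
of Theorem~\ref{t:main} can be constructed in expected time $O(nr^C)$, with
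each $S_{ij}$ described by $O(r^C)$ polynomial inequalities of degree
$O(r^C)$. A range in $\Gamma_{d,D_0,s}$ crosses
$O\bigl(r_i^{1-1/d}\bigr)$ cells of level $i$, where the constant depends
on $d$, $D_0$, and $s$.
\end{theorem}

The usual partition tree turns this into the range searching structure of
\cite{AMS}, with linear storage and query time $O(n^{1-1/d}\log^{O(1)}n)$.
That deduction \cite[Section~6]{MP} is unchanged, and we do not repeat it.

\section{Algebraic preliminaries}\label{s:prelim}

All polynomials are real. A \emph{variety} is the set
$Z(f_1,\ldots,f_m)\subseteq\R^d$ of common zeros of finitely many
polynomials, and its \emph{dimension} is its dimension as a semialgebraic
set. A map is \emph{finite on} a set $Y$ if each of its fibers contains
only finitely many points of $Y$.

The proof of Theorem~\ref{t:main} uses two published theorems, both of which
are also used in \cite{MP}, and one textbook fact.

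\begin{theorem}[Guth and Katz {\cite[Theorem~4.1]{GK}}]\label{t:GK}
For every finite set in $\R^m$ and every $\rho>1$ there is a
$\frac1\rho$-partitioning polynomial of degree $O(\rho^{1/m})$, with the
constant depending only on $m$.
\end{theorem}

\begin{theorem}[Barone and Basu {\cite[Theorem~1.1]{BB}}]\label{t:BB}
Let $D,E\ge1$. Let $Y\subseteq\R^d$ be a variety of dimension at most
$\ell$ defined by polynomials of degree at most $E$. Take at most $d$
further polynomials of degree at most $D$, and prescribe a sign ($+$, $0$,
or $-$) for each. Then the set of points of $Y$ where they have these signs
has $O(E^dD^\ell)$ connected components.
\end{theorem}

For $\dim Y=\ell$, the bound in \cite{BB} is
$O(E^{d-\ell}\max(D,E)^\ell)$. The weaker form above is enough for us.

\begin{fact}\label{f:dim}
Let a surjective linear map $\pi\colon\R^d\to\R^m$ be finite on a variety
$Y$. If $\pi(Y)$ has empty interior, then $\dim Y\le m-1$.
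\end{fact}

To see this, choose coordinates in which $\pi$ is the projection to the
first $m$ of them, and take a cylindrical decomposition of $Y$
\cite[Sections~2.3 and~2.8]{BCR}. By finiteness, each piece is the graph of
a continuous semialgebraic map over a piece of $\R^m$. The latter has empty
interior, so both pieces have dimension less than $m$.

\section{A key lemma: One partitioning polynomial for each dimension}
\label{s:key}

\begin{lemma}\label{l:key}
Let $P\subset\R^d$ be finite and let $r_1,\ldots,r_d>1$. There are
polynomials $g_1,\ldots,g_d$ on $\R^d$ and surjective linear maps
$\pi_i\colon\R^d\to\R^i$, $0\le i\le d$, such that
\begin{enumerate}
\item[\rm(a)] $g_i$ is a $\frac1{r_i}$-partitioning polynomial for $P$ of
degree $O\bigl(r_i^{1/i}\bigr)$;
\item[\rm(b)] $\pi_i$ is finite on $V_i:=Z(g_{i+1},\ldots,g_d)$, where
$V_d:=\R^d$.
\end{enumerate}
\end{lemma}

\begin{proof}
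Let $\pi_d$ be the identity. We go down from $i=d$ to $i=1$, assuming that
$\pi_i$ satisfies (b) and is injective on $P$.

Theorem~\ref{t:GK} gives a $\frac1{r_i}$-partitioning polynomial $f$ for
$\pi_i(P)\subset\R^i$ of degree $O\bigl(r_i^{1/i}\bigr)$. Put
$g_i:=f\circ\pi_i$. Since $\pi_i$ maps each component of
$\R^d\setminus Z(g_i)$ into a component of $\R^i\setminus Z(f)$, we
have~(a).

Choose a nonzero vector $v\in\R^i$ at which the top-degree homogeneous part
$\tilde f$ of $f$ does not vanish. For $i\ge2$, also let $v$ be parallel to
no line through two points of $\pi_i(P)$. Almost every $v$ qualifies. Take
a linear map $\sigma\colon\R^i\to\R^{i-1}$ with kernel $\R v$, and put
$\pi_{i-1}:=\sigma\circ\pi_i$. This map is surjective, and for $i\ge2$ it
is injective on $P$.

For every $y\in\R^i$, the polynomial $t\mapsto f(y+tv)$ has leading
coefficient $\tilde f(v)\ne0$, so $\sigma$ is finite on $Z(f)$. The map
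$\pi_i$ is finite on $V_{i-1}=V_i\cap Z(g_i)$ and sends this set into
$Z(f)$. Hence $\pi_{i-1}$ is finite on $V_{i-1}$.
\end{proof}

\section{Proof of Theorem~\ref{t:main}}\label{s:proof}

We apply Lemma~\ref{l:key} with
\[
r_d:=r,\qquad r_i:=r_{i+1}^{\,d^2}\quad(i=d-1,\ldots,1),
\]
so that $r_1=r^K$. The space $\R^d$ is the disjoint union of $V_0$ and the
sets
\[
U_i:=V_i\setminus V_{i-1}=V_i\setminus Z(g_i),\qquad i=1,\ldots,d.
\]
Let the cells $S_{ij}$ be the connected components of $U_i$, and let
$P_{ij}:=P\cap S_{ij}$. By (a), $|P_{ij}|\le n/r_i$.

By (b) with $i=0$, the set $V_0$ is finite. If $n<r^K$, we let
$P^*:=P\cap V_0$. Otherwise $n/r_1\ge1$, so we can let $P^*:=\emptyset$ and
add each point of $P\cap V_0$ to level~$1$ as its own part and cell. If some
level has no cell, we give it a one-point cell with an empty part. One-point
cells are never crossed, so they do not affect (i) and (ii).

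The polynomials $g_i,\ldots,g_d$ all have degree $O\bigl(r_i^{1/i}\bigr)$,
and $U_i$ is the union of two sets given by prescribing their signs. So
Theorem~\ref{t:BB} bounds the number of components of $Y\cap U_i$ for any
variety $Y$. Each of these lies in one component of $U_i$. Thus, if $Y$ has
dimension at most $\ell$ and is defined by polynomials of degree at most
$E$, then
\begin{equation}\label{e:count}
Y\text{ meets }O\bigl(E^d\,r_i^{\ell/i}\bigr)\text{ components of }U_i.
\end{equation}
Taking $Y=\R^d$ shows that $U_i$ has $O(r^{dK})$ components. Likewise
$|V_0|=O(r^{dK})$, by Theorem~\ref{t:BB} with all signs zero. This gives the
bound on $t_i$.

\heading{The crossing number. }
Let $X$ be a variety of dimension at most $k$, where $0\le k\le d-1$,
defined by polynomials of degree at most $D_0$. We show that $X$ crosses
$O\bigl(r_i^{1-1/(k+1)}\bigr)$ components of $U_i$. This is (ii) for
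$k\le d-2$. For $k=d-1$ it gives (i), since the zero set of a nonzero
polynomial has dimension less than $d$, while $\R^d$ crosses nothing.

\smallskip\noindent\emph{Case $k<i$.}
By \eqref{e:count}, $X$ meets only $O\bigl(r_i^{k/i}\bigr)$ components, and
$\frac ki\le1-\frac1{k+1}$.

\smallskip\noindent\emph{Case $k\ge i$.}
Write $X=Z(h)$, where $h$ is the sum of the squares of the defining
polynomials. On a crossed component, $h$ takes the value $0$, a positive
value, and, by connectedness, all values in between. There are finitely many
components, so for all sufficiently small $\eps>0$ the variety
\[
Y:=V_i\cap Z(h-\eps)
\]
meets every crossed component.

By (b), the set $V_i\cap\pi_i^{-1}(\Q^i)$ is countable. We choose the small
number $\eps$ different from all values of $h$ on this set. Then $\pi_i(Y)$
contains no rational point, and Fact~\ref{f:dim} gives $\dim Y\le i-1$.

Since $i\le k<d$, the polynomials $h-\eps,g_{i+1},\ldots,g_d$ defining $Y$
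have degree at most $E=O\bigl(r_{i+1}^{1/(i+1)}\bigr)$, and
$E^d=O\bigl(r_i^{1/(d(i+1))}\bigr)$. By \eqref{e:count}, $Y$ meets
$O(r_i^\alpha)$ components, where
\[
\alpha=\frac1{d(i+1)}+\frac{i-1}i
\le\frac1{i(i+1)}+\frac{i-1}i
=1-\frac1{i+1}\le1-\frac1{k+1}.
\]
Theorem~\ref{t:main} follows.\qed

\section{Algorithmic aspects of Theorem~\ref{t:main}}\label{s:algo}

We call two known algorithms, in fixed dimension; \cite{MP} uses both
as well.
\begin{enumerate}
\item[(A)] For $n$ points and $\rho\le n$, a polynomial as in
Theorem~\ref{t:GK} can be found in expected time $O(n\rho+\rho^3)$
\cite[Theorem~1.1]{AMS}. (For $\rho>n$, Gaussian elimination finds, in time
$O(\rho^3)$, a nonzero polynomial of degree $O(n^{1/m})$ vanishing at all
the points.)
\item[(B)] Given at most $d$ polynomials on $\R^d$ of degree at most
$D\ge2$, the connected components of all sets given by prescribing their
signs can be computed in time $D^{O(1)}$. Each component is described by a
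Boolean formula of size $D^{O(1)}$ in polynomial inequalities of degree
$D^{O(1)}$ \cite[Theorem~16.18]{BPR}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{t:algo}]
In each of the $d$ steps of Lemma~\ref{l:key}, we obtain $f$ from (A) and
draw $v$ uniformly from $[0,1]^i$, which succeeds with
probability~$1$.\footnote{Random reals are only a convenience here. As
observed in \cite{MP}, (A) also works for multisets. If $\pi_i(P)$ is
counted with multiplicities, we need only $\tilde f(v)\ne0$, and such a $v$
can be found in the grid $\{1,\ldots,\deg f+1\}^i$.}
Next, (B) applied to $g_i,\ldots,g_d$ produces the components of $U_i$.
We locate each point of $P$ by evaluating their formulas; the points that lie
in none of the $U_i$ form $P\cap V_0$. All the $r_i$ and all the degrees
$\deg g_i$ are $O(r^K)$. So for a suitable $C$ the descriptions have size and
degree $O(r^C)$, and the expected time is $O(nr^C)$.

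If a range in $\Gamma_{d,D_0,s}$ crosses a cell, then one of its
inequalities $h\ge0$ holds at some point of the cell and fails at another.
The cell is connected, so $Z(h)$ crosses it. It remains to apply
Theorem~\ref{t:main}(i) to each of the at most $s$ polynomials.
\end{proof}

\section{Remark: On the tools that are no longer needed}\label{s:remark}

Complex algebraic geometry has three roles in \cite{MP}.

The first is to lower the dimension from one level to the next. There, each
new polynomial must not vanish identically on any irreducible component of
the current complex variety. This calls for a fresh projection mapping every
component onto an affine space, obtained from elimination theory and the
invariance of Krull dimension under integral extensions. Here the projection
is inherited from the previous level, and the corresponding requirement is
the single inequality $\tilde f(v)\ne0$. In particular, we neither use nor
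reprove the key lemma of \cite{MP} on arbitrary complex varieties.

The second is to count crossings when $X$ contains a large part of the
current variety. There, one discards the irreducible components whose real
points lie in $X$, controls the others by a generalized B\'ezout inequality,
finds equations for them by a theorem of Heintz, and compares real and
complex dimension. Here we replace $h$ by $h-\eps$, and the equations of
$Y$ are already at hand.

The third is to certify the projections in the algorithm, which in
\cite{MP} takes a polynomial-time computation of Gr\"obner bases. Here
$\tilde f(v)\ne0$ is checked by one evaluation.

\end{document}
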